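# The packet finite state projection scheme: bounding time-varying laws and exit distributions of reaction networks in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a deterministic scheme that solves the chemical master equation of any mass-action network and returns a computable bound on its total variation error. Let $V$ be a cap on the number of molecules and $\varepsilon$ the tolerance. We prove that: (i) the cost is governed by the number of fluctuation-sized cells that the law occupies, rather than by the number of states; (ii) for a fixed network and time horizon, the cost on a Turing machine is polynomial in $\log(V/\varepsilon)$, even if some species are scarce; (iii) the cost is also polynomial in the horizon whenever the linearised rate equation amplifies noise at most polynomially; and (iv) the approximation has polylogarithmic quantised tensor train ranks. The same bounds hold for the densities of the exit distribution and occupation measure of a polyhedral domain that the chain cannot re-enter or that it leaves transversally. We apply the scheme to a threshold model of gene expression and to the fixation of competing species.

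## 1. Introduction

The molecule counts in a well-mixed reaction network form a continuous-time Markov chain. Its *time-varying law* solves the chemical master equation, a system of linear ordinary differential equations (ODEs) with one equation per state. Questions about timing, such as when a protein reaches a threshold or when a species dies out, concern the *exit distribution* and *occupation measure* of a domain. Outside of special classes such as monomolecular networks [11], these objects must be computed numerically.

The finite state projection (FSP) scheme of Munsky and Khammash [17] computes the time-varying law with a guaranteed error. The exit time finite state projection (ETFSP) scheme of Kuntz, Thomas, Stan and Barahona [15] does so for the two exit measures. Both keep one unknown for each state that carries appreciable probability. With $d$ abundant species and $V$ molecules, even a law concentrated around a single trajectory typically occupies of the order of $V^{d/2}$ states, and about $V$ reactions occur per unit of time. The authors of [15] name the growth in the number of states as the main obstacle to their scheme.

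We show that the polynomial dependence on $V$ can be removed without giving up the error guarantee. The *packet finite state projection* (PFSP) scheme stores the law as a sum of polynomials on boxes and takes time steps whose length depends on $V$ only through $\log V$. Theorem 1.1 bounds its cost by the number of occupied cells, where a cell is about one standard deviation wide in every direction. It also shows that, over any fixed horizon, this number is polylogarithmic for every network. Hence the master equation of a fixed network can be solved in time polynomial in the number of digits of the copy numbers and of the required accuracy.

A second contribution concerns quantised tensor train (QTT) solvers [7, 12]. Their efficiency rests on the ranks of the solution being small, which has been observed numerically and proved for special cases, notably product-form stationary distributions [13]. Theorem 1.1 gives a rank bound for the time-varying law of a general nonlinear network.

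**Related literature.** Sliding windows [24] move the truncation with the law but still resolve single states. Galerkin methods based on Charlier polynomials [5, 8] are the closest precursors of the scheme. Their analysis, like the regularity theory in [9], concerns a fixed system and does not bound the cost uniformly in $V$. The system size expansion [21, 23] has a cost independent of $V$, but it is asymptotic, presumes abundant species, and carries no computable error bound. Sampling can be accelerated [19, 20], but Monte Carlo estimates need about $\varepsilon^{-2}$ samples and give only probabilistic guarantees. We know of no earlier deterministic method for general networks with a proven cost polylogarithmic in $V$ and $1/\varepsilon$.

Several ingredients are borrowed. We expand the law in differences of a Poisson distribution [1], using the operator calculus of Doi [6] and an iteration akin to the parametrix method [14]. We merge nearby sources through their moments, as in the fast Gauss transform [10] and in cubature with recombination [16]. Lattice sums are computed by a digit recursion familiar from automata theory [2]; a more general algorithm is given in [4].

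### 1.1. The PFSP scheme: statement of the problem and main result

#### 1.1.1. Problem definition

Consider $R$ reactions $y_j\to y_j'$ among $d$ species, where $|y_j|\le r$, $r\ge1$, and $|\cdot|$ is the $\ell^1$ norm of a vector. Let $\Gamma$ be the matrix with columns $\Gamma_j:=y_j'-y_j\ne0$. The minimal chain $X$ starts at $x_0$ and jumps from $x$ to $x+\Gamma_j$ at rate
$$\lambda_j(x):=\kappa_j\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-y_{ij}+1).$$
Its state space is $\mathcal S:=\mathbb N^d\cap(x_0+\Gamma\mathbb Z^R)$, and $p_t$ denotes its law at time $t$. We measure errors in the $\ell^1$ norm $\|\cdot\|_1$, which dominates the total variation norm.

Fix an integer $V\ge\max(2,|x_0|)$ and choose the unit of time so that
$$0<\kappa_j\le V^{1-|y_j|}\qquad\forall j.\tag{1.1}$$
This is the classical scaling, except that the rate constants may be arbitrarily small. For a horizon $T$, set
$$\mathcal S_V:=\{x\in\mathcal S:|x|\le V\},\qquad \eta:=\mathbb P(X\text{ leaves }\mathcal S_V\text{ by time }T).$$
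Thus $\eta$ is the error bound of the FSP scheme run on the whole of $\mathcal S_V$. It vanishes if no reaction increases the population.

The *domain* is $\mathcal D:=\{x\in\mathcal S_V:\alpha_l\cdot x\le b_l,\ l=1,\dots,L\}$, with integer $\alpha_l$ and $b_l$, and we assume that $x_0\in\mathcal D$. Let $\tau$ be the time of first exit from $\mathcal D$. The occupation measure and the exit distribution have densities [15]
$$\nu(t,x)=\mathbb P(X_t=x,\ t<\tau),\qquad \mu(t,x)=1_{\mathcal D^c}(x)\sum_j\lambda_j(x-\Gamma_j)\,\nu(t,x-\Gamma_j).\tag{1.2}$$
The probability of a late return to the domain is
$$\omega(\varrho):=\sup_{t\le T}\mathbb P(\tau\le t-\varrho,\ X_t\in\mathcal D),\qquad\varrho\ge0.$$

The symbol $C$ denotes constants that depend only on the vectors $y_j$, $y_j'$ and $\alpha_l$. They do not depend on the rate constants, $V$, $x_0$, $b_l$, $T$ or the tolerance $\varepsilon\in(0,1)$. All inputs are rational, with total bit length $\ell$. We write
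$$\Lambda:=\big\lceil C_0\big(\ell+\log(V(2+T)/\varepsilon)\big)\big\rceil,$$
where $C_0$ is a constant of the same kind, chosen last and sufficiently large.

#### 1.1.2. The packet finite state projection scheme

For $\xi\in[0,\infty)^d$, let $a_j(\xi):=\kappa_j\xi^{y_j}$ and
$$S_j(\xi):=1+\sqrt{\min\big(\{a_j(\xi)\}\cup\{\xi_i:\Gamma_{ij}\ne0\}\big)},\qquad \|z\|_\xi:=\min_{v\in\mathbb R^R:\,\Gamma v=z}\ \max_j\frac{|v_j|}{S_j(\xi)}.$$
Roughly, $S_j$ is the standard deviation of the number of firings of reaction $j$ in one unit of time. The norm $\|\cdot\|_\xi$ measures displacements in these units.

For $x\in\mathcal S_V$, let $\sigma_j(x)$ be the largest power of two not exceeding $S_j(x)$. List the reactions by decreasing $\sigma_j(x)$, breaking ties by index, and extract greedily a basis $\{\Gamma_j\}_{j\in B}$ of the range of $\Gamma$. Write $x-x_0=\sum_{j\in B}c_j(x)\Gamma_j$. Two states belong to the same *cell* if they have the same $\sigma$ and the same integers $\lfloor c_j/\sigma_j\rfloor$, $j\in B$.

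A *packet* is a triple $(x,Q,P)$ consisting of a base state $x$, the set $Q$ of lattice points of a polytope in $\mathbb R^R$, and a polynomial $P$. It stands for the signed measure $\sum_{n\in Q}P(n)\delta_{x+\Gamma n}$.

Given $t\in(0,T]$ and a budget $M$, put $h:=\Lambda^{-3r-4}$ and $\theta:=t/\lceil t/h\rceil$. Starting from the packet $(x_0,\{0\},1)$, the scheme repeats the following operations $\lceil t/h\rceil$ times.

1. *Gather.* Pick a state $x+\Gamma n$, $n\in Q$, in each packet and call it the anchor. Group the packets whose anchors share a cell. Translate the packets in each group so that their common base is one of these anchors.
2. *Select.* Keep the $M$ groups of largest mass.
3. *Propagate.* For each group, with packets $(x,Q_k,P_k)$, compute
$$F(n):=\sum_k\sum_{v\in Q_k}P_k(v)H(v,n)$$
and round its coefficients. Here $H$ is the polynomial approximation of the time-$\theta$ transition probabilities given by Proposition 3.1.
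4. *Split.* Cut the box on which $H$ is valid into the smaller boxes of Proposition 3.1, and delete the points $n$ with $x+\Gamma n\notin\mathcal S_V$. Each non-empty box gives a packet with polynomial $F$.

We run this for $M=1,2,4,\dots$ until the total mass discarded by *Select* is at most $\varepsilon/4$. The output $\tilde p_t$ is the sum of the final packets.

#### 1.1.3. Theoretical characterisation of the PFSP scheme

Two quantities control the cost. The first is the least $\mathcal N\ge1$ such that, for each $t\le T$, some union $U$ of $\mathcal N$ cells satisfies $p_t(\mathcal S_V\setminus U)\le e^{-\Lambda}$.

The second comes from the *rate equation* $\dot\xi=\Gamma a(\xi)$, $\xi(0)=x_0$. Let $\Phi(t,t')$ be the propagator of its linearisation $\dot z=\Gamma a'(\xi)z$. The *amplification factor* is
$$K:=\sup\big\{\|\Phi(t,t')z\|_{\xi(t)}:\ 0\le t'\le t\le T,\ \|z\|_{\xi(t')}\le1\big\}.$$

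**Theorem 1.1 (The packet finite state projection scheme).** *Suppose that (1.1) holds and let $t\in(0,T]$ be rational. The scheme terminates and has the following properties.*

*(i) (Computable error bound) The output satisfies $\|(\tilde p_t-p_t)^+\|_1\le\varepsilon/4$ and*
$$\|p_t-\tilde p_t\|_1\le1-\tilde p_t(\mathcal S)+\varepsilon/4\le\eta+\varepsilon.$$

*(ii) (Cost) The scheme uses at most $(1+T)\,\mathcal N\Lambda^C$ bit operations. The output consists of at most $\mathcal N\Lambda^C$ packets of degree at most $\Lambda^C$.*

*(iii) (Number of cells) If $|\xi|\le2V$ on $[0,T]$, then*
$$\mathcal N\le\big(K(1+T)\Lambda\big)^C\qquad\text{and}\qquad K\le e^{C(1+T)}.$$

*(iv) (Queries and tensor ranks) The mass that $\tilde p_t$ gives to a state, or to any polyhedron with normals $\alpha_l$, can be computed in $\mathcal N\Lambda^C$ bit operations. If states are written in binary with digits ordered by significance, then all tensor train ranks of $\tilde p_t$ are at most $\mathcal N\Lambda^C$.*

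*(v) (Exit distribution and occupation measure) For any rational $\varrho\ge0$, one can compute sums of packets $\tilde\nu(t,\cdot)$ and $\tilde\mu(t,\cdot)$ such that*
$$\|\nu(t,\cdot)-\tilde\nu(t,\cdot)\|_1\le2\varepsilon+\eta+\omega(\varrho),\qquad\|\mu(t,\cdot)-\tilde\mu(t,\cdot)\|_1\le CV\big(2\varepsilon+\eta+\omega(\varrho)\big).$$
*Statements (ii) and (iv) hold for them with $\Lambda^C$ replaced by $(\Lambda+V\varrho)^C$.*

For fixed $T$, parts (ii) and (iii) give a cost polynomial in $\ell+\log(V/\varepsilon)$. Apart from the bound on $|\xi|$, no assumption is made on the stability of the network or on which species are abundant. The factor $V$ in (v) is harmless, because replacing $\varepsilon$ by $\varepsilon/V$ at most doubles $\Lambda$.

If the chain cannot re-enter the polyhedron, as in extinction and fixation problems, then $\omega(0)\le\eta$. If it leaves transversally, then $\varrho$ of order $\Lambda/V$ suffices (Proposition 4.1).

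#### 1.1.4. Paper structure

Sec. 2 collects the preliminary results, whose proofs are in Appendix A. Sec. 3 constructs the polynomial transition kernel and proves Theorem 1.1. Sec. 4 treats the two examples, and Sec. 5 discusses what remains open.

## 2. Preliminaries

We use three known results.

First, the FSP scheme bounds the law from below [15, 17]. That is, the solution of the forward equations restricted to a finite set of states is pointwise at most the law of the minimal chain. Its $\ell^1$ error is therefore at most one minus its mass.

Second, suppose that a martingale $Y$ starts at zero, has jumps of size at most $b$, and has predictable quadratic variation at most $v$. Bernstein's inequality [22] states that
$$\mathbb P(|Y_t|\ge u)\le2\exp\Big(-\frac{u^2}{2(ub+v)}\Big).\tag{2.1}$$
In particular, a Poisson variable with mean $m$ deviates from $m$ by at least $E(1+\sqrt m)$ with probability at most $2e^{-E/4}$, for $E\ge1$.

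Third, let $\pi_m$ be the Poisson mass function on $\mathbb Z$ and $\nabla f(n):=f(n-1)-f(n)$. The orthogonality relation for Charlier polynomials reads $\sum_{n\ge0}(\nabla^k\pi_m(n))^2/\pi_m(n)=k!/m^k$. By the Cauchy–Schwarz inequality,
$$\|\nabla^k\pi_m\|_1\le\min\Big(2^k,\sqrt{k!/m^k}\Big)\le\Big(\frac{4\sqrt k}{1+\sqrt m}\Big)^k.\tag{2.2}$$

### 2.1. The rates on the scale of the fluctuations

The definition of $S_j$ shows that
$$\|z\|_\xi\le E\quad\Longrightarrow\quad|z_i|\le CE\sqrt{\xi_i+1}\qquad\forall i.\tag{2.3}$$
The next lemma says that such a displacement changes each rate by about its square root, however small that rate is.

**Lemma 2.1.** *Let $\xi\ge0$, $|\xi|\le2V$, $E\ge1$, and $|z_i|\le E\sqrt{\xi_i+1}$ for all $i$.*

*(i) We have $|\lambda_j(\xi+z)-a_j(\xi)|\le CE^r\sqrt{a_j(\xi)+1}$. This also holds, in operator norm, if the $z_i$ are commuting operators.*

*(ii) We have $|a_j'(\xi)z|\le CE\sqrt{a_j(\xi)+1}$. If $E\le\sqrt V$, then*
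$$|\lambda_j(\xi+z)-a_j(\xi)-a_j'(\xi)z|\le C(1+E^2V^{-1/2})\sqrt{a_j(\xi)+1}.$$

*(iii) If $\xi+z\ge0$, then $S_j(\xi+z)/S_j(\xi)$ and its reciprocal are at most $CE^r$.*

Counts can rise abruptly, but (1.1) prevents them from falling abruptly. This has the following consequences.

**Lemma 2.2.** *Let $\xi\ge0$ solve the rate equation with $|\xi|\le2V$ on $[0,T]$. If $t'\le t\le\min(t'+1,T)$, then*
$$a_j(\xi(t'))\le Ca_j(\xi(t)),\qquad S_j(\xi(t'))\le CS_j(\xi(t)),\qquad\int_{t'}^ta_j(\xi(u))\,du\le CS_j(\xi(t))^2.$$
*Moreover,*
$$\int_0^T\frac{a_j(\xi(u))+1}{S_j(\xi(u))^2}\,du\le C(T+\log V).\tag{2.4}$$

### 2.2. Cells and lattice sums

**Lemma 2.3.** *(i) If $x$ and $x'$ share a cell, then $x'=x+\Gamma v$ for some $v\in\mathbb Z^R$ with $|v_j|\le CS_j(x)$. Such a $v$ can be found in polynomial time.*

*(ii) If $\xi\ge0$, $|\xi|\le2V$ and $E\ge1$, then the states $x\in\mathcal S_V$ with $\|x-\xi\|_\xi\le E$ lie in at most $(2E)^C$ cells.*

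Every polytope below has its normals in a fixed finite set. We may therefore write it as $\{n:An\le c\}$ for a fixed integer matrix $A$.

**Lemma 2.4.** *Let $Q=\{n\in\mathbb Z^R:An\le c\}$ lie in a box of side $2^b$, and let $P$ be a rational polynomial of degree at most $D$.*

*(i) In time polynomial in $b$, $D$ and the bit length of the data, one can compute $\sum_{n\in Q}P(n)$ and find a point of $Q$ if there is one.*

*(ii) With digits ordered by significance, the tensor train ranks of the packet $(x,Q,P)$ are at most $C(D+1)^R$.*

## 3. Theoretical characterisation of the PFSP scheme: proof of Theorem 1.1

We first outline the main step. Over a short time, the numbers of firings of the reactions resemble independent Poisson variables whose means follow the rate equation. The true rate of reaction $j$ differs from the reference rate by about $\sqrt{a_j+1}$. In the forward equations this discrepancy is always accompanied by a difference operator, which by (2.2) gains one standard deviation. The two effects cancel. A perturbation series therefore converges geometrically over a time that depends on $V$ only logarithmically, for scarce and abundant species alike.

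### 3.1. A polynomial transition kernel

Let $N_t\in\mathbb N^R$ count the firings of each reaction up to time $t$. After *Gather*, every packet $(x,Q,P)$ will satisfy $Q\subseteq\mathcal V(x)$, where
$$\mathcal V(x):=\{v\in\mathbb Z^R:\ x+\Gamma v\in\mathcal S_V,\ |v_j|\le C_1S_j(x)\ \forall j\}$$
and $C_1$ is a constant determined by Lemma 2.3(i).

**Proposition 3.1.** *Let $x\in\mathcal S_V$ and $\theta\in[h/2,h]$. In $\Lambda^C$ bit operations, one can compute a box $Q\subset\mathbb Z^R$ and a rational polynomial $H$ of degree at most $\Lambda^C$ such that*
$$\sum_{n\in\mathbb Z^R}\big|\mathbb P_{x+\Gamma v}(v+N_\theta=n)-1_Q(n)H(v,n)\big|\le\tfrac12e^{-\Lambda}\qquad\forall v\in\mathcal V(x).\tag{3.1}$$
*One can also partition $Q$ into at most $\Lambda^C$ boxes such that, if $n$ and $n'$ lie in the same box and $x+\Gamma n\in\mathcal S_V$, then $|n_j-n_j'|\le S_j(x+\Gamma n)$ for all $j$. For $0<\theta<h/2$, the same holds with $\mathcal V(x)$ replaced by $\{0\}$.*

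*Proof. Step 1: the reference law.* In this proof, $\xi$ is the solution of the rate equation started at $x$. By (1.1), $\xi/V$ solves a polynomial ODE with bounded coefficients. Hence $\xi$ is analytic, with $|\xi|\le2V$, on a complex disc of radius $1/C$.

Truncate the Taylor series of $a_j(\xi(t))$ at degree $\Lambda$, add one, and integrate. This gives a rational polynomial $m_j$ with $m_j(0)=0$ and
$$\tfrac12\le\dot m_j(t)-a_j(\xi(t))\le\tfrac32\qquad\forall t\in[0,h].\tag{3.2}$$
Put $s_j(t):=1+\sqrt{m_j(t)}$ and fix $v\in\mathcal V(x)$. By Lemma 2.2, both $s_j(t)$ and $|v_j|$ are at most $CS_j(\xi(t))$. Also, $x+\Gamma m(t)$ is within $C$ of $\xi(t)$. So, for $E\ge1$,
$$|n_j-m_j(t)|\le Es_j(t)\ \ \forall j\quad\Longrightarrow\quad\big|(x+\Gamma v+\Gamma n-\xi(t))_i\big|\le CE\sqrt{\xi_i(t)+1}\ \ \forall i.\tag{3.3}$$

*Step 2: the series.* Regard $\lambda_j$ as a polynomial on $\mathbb R^d$, and let $\nabla_j$ be the difference operator in coordinate $j$. The forward operator of $N$ is
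$$\mathcal Lf:=\sum_j\nabla_j\big(\lambda_j(x+\Gamma v+\Gamma\,\cdot)f\big).$$
Let $\pi_m$ be the product Poisson law on $\mathbb Z^R$. We have
$$\partial_{m_j}\pi_m=\nabla_j\pi_m,\qquad(n_j-m_j)\pi_m=m_j\nabla_j\pi_m,\qquad n_j\nabla_j-\nabla_jn_j=1+\nabla_j.$$
It follows that, for every polynomial $g$ in variables $w_1,\dots,w_R$,
$$(n_j-m_j)\,g(\nabla)\pi_m=(Z_jg)(\nabla)\pi_m,\qquad Z_j:=m_jw_j+(1+w_j)\partial_{w_j}.$$
The operators $Z_j$ commute. For a time-dependent polynomial $g_t$ we obtain
$$(\partial_t-\mathcal L)\big(g_t(\nabla)\pi_{m(t)}\big)=(\dot g_t-\mathcal B_tg_t)(\nabla)\pi_{m(t)},\tag{3.4}$$
where
$$\mathcal B_t:=\sum_jw_j\big[\lambda_j\big(x+\Gamma v+\Gamma m(t)+\Gamma Z\big)-\dot m_j(t)\big].$$
Define
$$g^0_t:=1,\qquad g_t^{k+1}:=\int_0^t\mathcal B_ug_u^k\,du,\qquad G_t:=\sum_{k=0}^\Lambda g_t^k,\qquad f_t:=G_t(\nabla)\pi_{m(t)}.$$
All polynomials arising here, including $\mathcal B_tg_t^\Lambda$, have degree at most $D:=(r+1)(\Lambda+1)$ in $w$. On such polynomials we use the norms
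$$\Big[\sum_\beta c_\beta w^\beta\Big]_t:=\sum_\beta|c_\beta|\prod_j\Big(\frac{4\sqrt D}{s_j(t)}\Big)^{\beta_j}.$$
These norms are non-increasing in $t$, and (2.2) gives $\|g(\nabla)\pi_{m(t)}\|_1\le[g]_t$.

The operators $w_j$, $\partial_{w_j}$ and $w_j\partial_{w_j}$ have norms at most $4\sqrt D/s_j$, $\sqrt Ds_j/4$ and $D$, respectively. Hence $Z_j$ has norm at most $6Ds_j$. The bound (3.3) therefore holds in operator norm, with $m+Z$ in place of $n$ and $E=6D$. Lemma 2.1(i) and (3.2) show that $\mathcal B_t$ has norm at most
$$\beta(t):=C\Lambda^{r+1/2}\sum_j\sqrt{\frac{\dot m_j(t)+1}{m_j(t)+1}}.$$
By the Cauchy–Schwarz inequality and $m_j(h)\le CV$,
$$\int_0^h\beta(t)\,dt\le C\Lambda^{r+1/2}\sum_j\sqrt{h\big(\log(1+m_j(h))+h\big)}\le C\Lambda^{r+1}\sqrt h\le\tfrac14.$$
Induction gives $[g_t^k]_t\le4^{-k}$. Since $\dot G-\mathcal BG=-\mathcal Bg^\Lambda$, equation (3.4) yields
$$\int_0^h\|(\partial_t-\mathcal L)f_t\|_1\,dt\le4^{-\Lambda-1}.\tag{3.5}$$
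Moreover, $f_0=\delta_0$. The total mass of $f_t$ is the constant term of $G_t$, which equals one because every term of $\mathcal B_t$ has a factor $w_j$.

*Step 3: comparison with the chain.* The function $f_t$ can be non-zero at counts that correspond to negative states, where the polynomial rates may be negative. We now show that this does no harm.

Since $[G_t]_t\le2$ and $s_j\le e^{C\Lambda}$, the function $f_t$ is a linear combination of translates of $\pi_{m(t)}$ by at most $D$. The absolute values of the coefficients sum to at most $e^{C\Lambda^2}$. Let
$$\mathcal T_t:=\{n\in\mathbb N^R:|n_j-m_j(t)|\le\Lambda^3s_j(t)\ \forall j\}.$$
The Poisson tail bound and the Cauchy–Schwarz inequality give
$$\sum_{n\notin\mathcal T_t}\Big(1+\sum_j|\lambda_j(x+\Gamma v+\Gamma n)|\Big)|f_t(n)|\le e^{C\Lambda^2-\Lambda^3/C}\le4^{-\Lambda}.\tag{3.6}$$

Let $\mathcal O$ be the finite set $\bigcup_{t\le h}\mathcal T_t$, and let $\mathcal L_{\mathcal O}$ be the restriction of $\mathcal L$ to it. By (3.3), for $n\in\mathcal O$ every coordinate of $x+\Gamma v+\Gamma n$ lies in $[-C\Lambda^6,C\Lambda^3V]$. A negative rate contains a negative factor, so by (1.1) its absolute value is at most $C\Lambda^{3r+3}$. The $\ell^1$ logarithmic norm of $\mathcal L_{\mathcal O}$ is at most twice the largest sum of the negative parts of the rates, and so is at most $1/h$. Hence $\|e^{t\mathcal L_{\mathcal O}}\|_1\le e$ for $t\le h$.

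By (3.5) and (3.6), the restriction of $f_t$ to $\mathcal O$ solves $\dot f=\mathcal L_{\mathcal O}f$ up to an error whose $\ell^1$ norm integrates to at most $4^{-\Lambda}$. Duhamel's formula and (3.6) then give
$$\|f_\theta-e^{\theta\mathcal L_{\mathcal O}}\delta_0\|_1\le C4^{-\Lambda}.$$

The rate from a non-negative state to a state with a negative coordinate is zero. Thus $e^{\theta\mathcal L_{\mathcal O}}\delta_0$ is exactly an FSP approximation of the law of $N_\theta$. Its mass is at least $1-C4^{-\Lambda}$, because $f_\theta$ has mass one. The FSP error bound now shows that
$$\|\mathbb P_{x+\Gamma v}(N_\theta=\cdot)-f_\theta\|_1\le C4^{-\Lambda}.\tag{3.7}$$

*Step 4: passage to polynomials.* Write $m_j$ and $s_j$ for their values at time $\theta$. Put $W:=\Lambda^{2r+3}$ and
$$Q:=\{n\in\mathbb Z^R:|n_j-m_j|\le Ws_j\ \forall j\}.$$
If $\theta\ge h/2$, then Lemma 2.2 gives $a_j(x)\le Cm_j/h$. Hence $|v_j|\le Ch^{-1/2}s_j\le Ws_j/2$. This is trivially true if $v=0$. In both cases $Q-v$ contains $\mathcal T_\theta$.

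Let $I_j$ be the set of integers within $3Ws_j$ of $m_j$, let $k_0$ be its least element, and put $D':=\Lambda W^2$. Let $\Pi_j$ be the polynomial that interpolates $\pi_{m_j}$ at $k_0,\dots,k_0+D'-1$. The remainder in Newton's formula and (2.2) give, for $k\in I_j$,
$$|\pi_{m_j}(k)-\Pi_j(k)|\le\binom{k-k_0}{D'}\|\nabla^{D'}\pi_{m_j}\|_\infty\le\Big(\frac{6eWs_j}{D'}\cdot\frac{4\sqrt{D'}}{s_j}\Big)^{D'}\le2^{-D'}.$$

The ratio of consecutive Poisson probabilities is $m_j/(k+1)$. So $\Pi_j$ is a constant times a rational polynomial of bit length $\Lambda^C$. Divide $\Pi_j$ by its sum over $I_j$, which is one up to an error of $Ce^{-3W/4}$. The result is a computable rational polynomial within $e^{-W/2}$ of $\pi_{m_j}$ on $I_j$. Let $\Pi$ be the product of these polynomials over $j$, and set
$$H(v,n):=\big(G_\theta(\nabla)\Pi\big)(n-v).$$
The coefficients of $G_\theta$ are polynomials in $v$, so $H$ is a polynomial of degree at most $\Lambda^C$. For $n\in Q$, it differs from $f_\theta(n-v)$ by at most $e^{C\Lambda^2-W/2}$. As $|Q|\le e^{C\Lambda}$, the bounds (3.6) and (3.7) imply (3.1).

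Each of the $\Lambda$ iterations in Step 2 adds at most $\Lambda^C$ to the degrees and bit lengths. The number of variables is fixed, so the whole computation takes $\Lambda^C$ bit operations.

Finally, cut $Q$ into at most $\Lambda^C$ boxes whose diameter in coordinate $j$ is at most $s_j/W^{r+1}$. Suppose that $n\in Q$ and $x+\Gamma n\in\mathcal S_V$. By (3.3) with $v=0$, and Lemma 2.1(iii),
$$s_j\le CS_j(\xi(\theta))\le CW^rS_j(x+\Gamma n).$$
The boxes therefore have the required property. ∎

### 3.2. Proof of Theorem 1.1

The number of steps is $k_*:=\lceil t/h\rceil$. For large $C_0$, we have $k_*\le e^{\Lambda/8}$ and $e^{-\Lambda/4}\le\varepsilon/100$. If $k_*>1$, then $\theta\ge h/2$. If $k_*=1$, only the offset $v=0$ occurs.

After *Split*, the points of a packet differ from its anchor $x'$ by at most $S_j(x')$ firings of reaction $j$. Within a cell, $S_j$ varies by at most a factor of two. Lemma 2.3(i) therefore shows that $Q\subseteq\mathcal V(x)$ after *Gather*, so Proposition 3.1 applies at each step. In *Propagate*, we round finely enough that the total change in $\ell^1$ norm is at most $e^{-\Lambda}/2$.

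**(i)** After $k$ steps, regard the packets as a single signed measure $f_k$ on the disjoint union of their sets $Q$. Define $\rho_k$ on the same set by applying the same translations, discards and deletions, but with the exact probabilities $\mathbb P_{x+\Gamma v}(v+N_\theta=n)$ in place of $H(v,n)$.

The measure $\rho_k$ has a probabilistic meaning. Attach to the chain a label recording its current packet and offset. Kill the chain if its group is discarded, or if a step ends outside the box $Q$ or outside $\mathcal S_V$. Then $\rho_k$ is the law of the label on the event of survival. In particular, the image of $\rho_k$ in $\mathcal S$ is non-negative and at most $p_{k\theta}$.

By (3.1),
$$\|f_{k+1}-\rho_{k+1}\|_1\le(1+e^{-\Lambda})\|f_k-\rho_k\|_1+e^{-\Lambda}.$$
Hence
$$\|f_k-\rho_k\|_1\le2ke^{-\Lambda}\le e^{-\Lambda/2}\qquad\forall k\le k_*.\tag{3.8}$$
This proves the bound on $(\tilde p_t-p_t)^+$ and shows that $\|p_t-\tilde p_t\|_1\le1-\tilde p_t(\mathcal S)+2e^{-\Lambda/2}$.

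It remains to bound the lost mass. The chain is killed for leaving $\mathcal S_V$ with total probability at most $\eta$, and for leaving a box $Q$ with probability at most $k_*e^{-\Lambda}$. In the final run, (3.8) shows that it is killed by *Select* with probability at most $\varepsilon/4+k_*e^{-\Lambda/2}$. Thus $1-\tilde p_t(\mathcal S)\le\eta+\varepsilon/2$.

**(ii)** Fix a step $k$, and let $U$ be a union of $\mathcal N$ cells with $p_{k\theta}(\mathcal S_V\setminus U)\le e^{-\Lambda}$. Suppose that a packet with anchor $x'$ contains a state $z$ in one of these cells, and let $z_0$ be a fixed state of that cell. Then $\|z-x'\|_{x'}\le1$ and $\|z-z_0\|_{z_0}\le C$. By (2.3) and Lemma 2.1(iii), $\|x'-z_0\|_{z_0}\le C$. Lemma 2.3(ii) then shows that at most $C\mathcal N$ groups meet $U$.

Any collection of the remaining groups has $\rho_k$-mass at most $e^{-\Lambda}$, and hence $f_k$-mass at most $2e^{-\Lambda/2}$. Keeping the $M$ heaviest groups discards no more mass than keeping any other $M$ groups. So, if $M\ge C\mathcal N$, the total discarded mass is at most $2k_*e^{-\Lambda/2}\le\varepsilon/4$. The doubling therefore stops with $M\le C\mathcal N$.

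Each step handles at most $M\Lambda^C$ packets. Grouping is done by sorting the cell labels, and $\log M\le C\Lambda$. Anchors, masses and the moments needed for $F$ are computed with Lemma 2.4(i). The moments are bounded by $e^{\Lambda^C}$, because $\|f_k\|_1\le2$. Hence rounding keeps all bit lengths below $\Lambda^C$, uniformly in $k$. The total cost is at most $k_*\mathcal N\Lambda^C\le(1+T)\mathcal N\Lambda^C$.

**(iii)** We begin with $K$. Let $z$ solve the linearised equation on an interval $[t',t]$ of length at most one, and put $\phi(u):=\|z(u)\|_{\xi(u)}$. We may write $z=\Gamma v$, with $|v_j(t')|\le\phi(t')S_j(\xi(t'))$ and $\dot v_j=a_j'(\xi)z$. By (2.3) and Lemma 2.1(ii), $|\dot v_j|\le C\phi\sqrt{a_j(\xi)+1}$. The Cauchy–Schwarz inequality and Lemma 2.2 give
$$\phi(t)\le C\phi(t')+C\Big(\int_{t'}^t\phi(u)^2du\Big)^{1/2}.$$
Gronwall's inequality, applied to $\phi^2$, yields $\phi(t)\le C\phi(t')$. Composing over unit intervals gives $K\le e^{C(1+T)}$.

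Now put $E:=K^2(1+T)\Lambda^4$. If $V<E^4$, then $\mathcal N\le(V+1)^d\le E^C$ and we are done. Otherwise, let $z_t:=X_t-\xi(t)$ and $\zeta:=\inf\{t:\|z_t\|_{\xi(t)}>E\}$. We claim that
$$\mathbb P(\zeta\le T)\le e^{-\Lambda}.\tag{3.9}$$
Lemma 2.3(ii) then gives $\mathcal N\le(2E)^C$, as required.

Before time $\zeta$, Lemma 2.1(ii) gives
$$\lambda_j(X)=a_j(\xi)+a_j'(\xi)z+\epsilon_j,\qquad|\epsilon_j|\le C\sqrt{a_j(\xi)+1},\qquad\lambda_j(X)\le CE(a_j(\xi)+1).$$
Let $\bar N_j$ be the compensated counting process of reaction $j$. For $t\le\zeta\wedge T$, variation of constants gives
$$z_t=\sum_j\int_0^t\Phi(t,u)\Gamma_j\epsilon_j(u)\,du+Y_t,\qquad Y_t:=\sum_j\int_0^{t\wedge\zeta}\Phi(t,u)\Gamma_j\,d\bar N_j(u).$$
Note that $\|\Phi(t,u)\Gamma_j\|_{\xi(t)}\le K/S_j(\xi(u))$. By (2.4) and the Cauchy–Schwarz inequality, the first sum has norm at most $CK(1+T)\Lambda\le E/\sqrt\Lambda$.

Fix $t$ and a linear functional of dual norm one. Applied to $Y_t$, the functional gives the final value of a martingale with jumps at most $K$. By (2.4), its predictable variation is at most
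$$CK^2E(1+T)\Lambda=CE^2/\Lambda^3.$$
A norm in dimension at most $d$ is bounded by $d$ times the maximum modulus of $d$ such functionals (take an Auerbach basis). So (2.1) gives
$$\mathbb P\big(\|Y_t\|_{\xi(t)}>E/\sqrt\Lambda\big)\le Ce^{-\Lambda^2/C}.$$

Apply this at all multiples of $1/V$ in $[0,T]$. Before $\zeta$ the total jump rate is at most $CV$. Hence a given grid interval contains more than $\Lambda^2$ jumps up to time $\zeta$ with probability at most $e^{-\Lambda^2}$. A union bound shows that none of these exceptional events occurs with probability at least $1-e^{-\Lambda}$.

Suppose that none occurs and that $\zeta\le T$. Let $t$ be the last grid point before $\zeta$. Then $z_\zeta-z_t=\Gamma v$ with $|v_j|\le\Lambda^2+C$. By Lemma 2.2,
$$\|z_\zeta\|_{\xi(\zeta)}\le C\|z_t\|_{\xi(t)}+\Lambda^2+C\le CE/\sqrt\Lambda+\Lambda^2+C<E.$$
This contradicts the definition of $\zeta$ and proves (3.9).

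**(iv)** Apply Lemma 2.4 to each packet, adding the constraints of the query to those defining $Q$. Tensor train ranks are subadditive.

**(v)** Put $t':=(t-\varrho)^+$, and let $\mathcal P$ be the transition matrix over time $t-t'$ of the chain killed on leaving $\mathcal D$. The measure $p_{t'}\mathcal P$ is the law of $X_t$ on the event that $X$ stays in $\mathcal D$ throughout $[t',t]$. It exceeds $\nu(t,\cdot)$ by a measure of mass at most $\omega(\varrho)$. By (i),
$$\|\nu(t,\cdot)-\tilde p_{t'}\mathcal P\|_1\le\varepsilon+\eta+\omega(\varrho),$$
where $\tilde p_0:=\delta_{x_0}$.

The total jump rate on $\mathcal D$ is at most $CV$. Uniformisation with $J:=\lceil C(\Lambda+V\varrho)\rceil$ terms and rounded Poisson weights therefore approximates each row of $\mathcal P$ to within $\varepsilon/2$. Let $\tilde\nu(t,\cdot)$ be the result of applying this approximation to $\tilde p_{t'}$. It satisfies the stated error bound, since $\|\tilde p_{t'}\|_1\le2$.

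To compute it, classify the states $y\in\mathcal D$ by their slacks in the inequalities defining $\mathcal D$, including $|y|\le V$, with each slack capped at $CJ$. There are at most $J^C$ classes, and each is a polytope. Within a class, whether a given sequence of at most $J$ reactions violates one of these inequalities does not depend on $y$. Hence the weight of reaching $y+\Gamma n$ in $k\le J$ uniformised steps is a polynomial in $y$ of degree at most $rJ$. These polynomials are found by recursion over the at most $J^C$ pairs $(k,n)$. Each packet of $\tilde p_{t'}$ thus yields at most $J^C$ packets of $\tilde\nu(t,\cdot)$.

Finally, define $\tilde\mu$ from $\tilde\nu$ by (1.2), splitting $\mathcal D^c$ according to the first violated inequality. This again produces packets, and it multiplies the error by at most $CV$. ∎

## 4. Applications

We now consider large-population versions of the two models studied in [15]. In this section, $C$ and $c>0$ may also depend on the fixed model parameters.

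### 4.1. Threshold crossing in stochastic gene expression

Let $\kappa_j=k_jV^{1-|y_j|}$ with fixed $k_j\le1$. Suppose that $x_0=V\bar\xi(0)+O(1)$ and $b_l=V\bar b_l+O(1)$, where $\bar\xi$ is a fixed solution of the rate equation with constants $k_j$.

**Proposition 4.1.** *Fix $T$, and suppose that $|\bar\xi|<1$ on $[0,T]$. Suppose also that each function $\alpha_l\cdot\bar\xi(t)-\bar b_l$ is negative at $t=0$ and has at most one zero in $[0,T]$, at which its derivative is positive. Then*
$$\eta\le Ce^{-cV},\qquad\omega(\varrho)\le Ce^{-cV}+Ce^{-cV\varrho}.$$

*Proof.* For each $\delta>0$, the path $X/V$ stays within $\delta$ of $\bar\xi$ on $[0,T]$, except with probability at most $Ce^{-cV}$ [3]. For small $\delta$, this bounds $\eta$.

Work on the event that the path stays this close. Suppose that the chain exits through face $l$ and that $X_t\in\mathcal D$ for some $t\ge\tau+\varrho$. If $\delta$ is small, then both $\tau$ and $t$ lie in a neighbourhood of the zero on which the drift of $\alpha_l\cdot X$ is at least $cV$. The jumps are bounded and the total rate is at most $CV$. So, for small $\gamma,c'>0$, the process
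$$\exp\big(-\gamma\,\alpha_l\cdot(X_u-X_\tau)+c'V(u-\tau)\big),\qquad u\ge\tau,$$
is a supermartingale until the path or the time leaves these neighbourhoods. On the event in question, $\alpha_l\cdot(X_t-X_\tau)<0$, so the process exceeds $e^{c'V\varrho}$ at time $t$. Markov's inequality and a sum over $l$ complete the proof. ∎

Take $\varrho=C\Lambda/V$ in Theorem 1.1(v). The exit and occupation densities are then computed to within $\varepsilon+Ce^{-cV}$, at a cost polynomial in $\log(V/\varepsilon)$.

As an example, consider
$$\varnothing\to\text{mRNA}\to\varnothing,\qquad\text{mRNA}\to\text{mRNA}+\text{Protein},\qquad\text{Protein}\to\varnothing,$$
started with no molecules, in units such that $|\bar\xi|<1$. The limiting concentrations satisfy $\dot m=k_1-k_2m$ and $\dot p=k_3m-k_4p$. Since $\dot m>0$, we have $\dot p>0$ for $t>0$. Proposition 4.1 therefore applies to every threshold concentration between $0$ and $k_1k_3/(k_2k_4)$. The joint density of the crossing time and of the mRNA number at crossing is obtained in polylogarithmic time. By contrast, any ETFSP truncation that reaches the threshold contains at least $cV$ states.

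### 4.2. Fixation times of competing species

Consider two species with reactions
$$A_i\xrightarrow{\beta_i}2A_i,\qquad A_i\xrightarrow{\delta_i}\varnothing,\qquad A_i+A_k\xrightarrow{1/V}A_k,\qquad i,k\in\{1,2\},$$
where $\beta_i,\delta_i\in(0,1]$. Assume that the growth rates $c_i:=\beta_i-\delta_i$ satisfy $0<c_2<c_1\le1/2$. We start with at least $cV$ individuals of the first species, at least one of the second, and at most $V/2$ in total.

Fixation is the exit from $\{x_1\ge1,\ x_2\ge1\}$. This set cannot be re-entered, so we take $\varrho=0$. The relevant horizon now grows with $V$, and we need a bound on $K$ that is uniform in $T$.

The rate equation is $\dot\xi_i=\xi_i(c_i-|\xi|/V)$. The total $|\xi|$ stays in $[cV,V/2]$, and $\xi_2/\xi_1$ decays like $e^{-(c_1-c_2)t}$. Hence $\xi_1\ge cV$, and $\xi_2(t)\le C\xi_2(t')$ for all $t\ge t'$. Because of the death reactions, $\|z\|_\xi$ is comparable to $\max_i|z_i|/(1+\sqrt{\xi_i})$.

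Along the linearised flow, $z_1/\xi_1$ and $z_2/\xi_2$ both have derivative $-(z_1+z_2)/V$. So $\chi:=z_2/\xi_2-z_1/\xi_1$ is constant, and $u:=z_1/\xi_1$ satisfies
$$\dot u=-\frac{|\xi|}Vu-\frac{\xi_2\chi}V.$$
Suppose that $\|z(t')\|_{\xi(t')}\le1$. Then $|u(t')|\le CV^{-1/2}$, and for $t\ge t'$,
$$\xi_2(t)|\chi|\le C\frac{\xi_2(t)}{\xi_2(t')}\big(1+\sqrt{\xi_2(t')}\big)\le C\big(1+\sqrt{\xi_2(t)}\big).$$
The equation for $u$ now gives $|u(t)|\le CV^{-1/2}$. Since $z_2=\xi_2(u+\chi)$, we conclude that $K\le C$ for all $T$.

Take $T=C\log(V/\varepsilon)$, with $V$ large and $\varepsilon\ge\exp(-V^c)$. Then (3.9) applies and shows that $\eta\le e^{-\Lambda}$. After a time of order one, and until $\zeta$, the net growth rate per individual of the second species is at most $-(c_1-c_2)/2$. It follows that
$$\mathbb P(\tau>T)\le e^{-\Lambda}+CVe^{-(c_1-c_2)T/2}\le\varepsilon.$$
The horizon thus captures all but $\varepsilon$ of the fixation time distribution. Theorem 1.1 evaluates its density and distribution function at any time up to $T$ at a cost polynomial in $\log(V/\varepsilon)$.

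## 5. Discussion

The PFSP scheme retains the main feature of the FSP scheme, an error bound that can be read off from the lost mass. It replaces states by cells, and single reaction events by steps of length $\Lambda^{-C}$. Over a fixed horizon, or over polylogarithmic horizons with polylogarithmic amplification, this is an exponential reduction in the dependence on the copy numbers.

Theorem 1.1(ii) remains useful when $K$ is large, as it is for unstable or chaotic dynamics. Suppose, for instance, that every species degrades at a rate bounded below. Then $\mathcal S_V$ is covered by $O(V^{d/2})$ boxes with sides $1+\sqrt{x_i}$, and each meets a bounded number of cells by Lemma 2.3(ii). The cost is then $O((1+T)V^{d/2}\Lambda^C)$ whatever the dynamics, whereas $\mathcal S_V$ has of the order of $V^d$ states.

The result has clear limits. The exponent $C$ grows with the number of reactions, so the curse of dimensionality remains. We have neither optimised the constants nor implemented the scheme.

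Part (v) evaluates densities and survival probabilities at given times; we have not bounded the cost of integrating the densities over time. It gives no gain for a chain that lingers near a face and crosses it repeatedly, because $\omega(\varrho)$ is then small only for large $\varrho$. Escapes whose probability is exponentially small in $V$ require $\Lambda$ of order $V$. Whether these last two problems also admit polylogarithmic schemes is open.

## Appendix A. The proofs of the preliminary lemmas

**Proof of Lemma 2.1.** The claims about the rates are trivial if $y_j=0$. Otherwise, list the reactants as $i_1,\dots,i_{|y_j|}$ and write
$$\lambda_j(\xi+z)=\kappa_j\prod_k\big(\xi_{i_k}+(z_{i_k}-q_k)\big),\qquad0\le q_k<r.$$
Expand the product. The term containing no factor $z_{i_k}-q_k$ is $a_j(\xi)$. The term containing these factors for $k$ in a non-empty set $I$ is at most
$$(CE)^{|I|}\Big(\kappa_j\prod_k(\xi_{i_k}+1)\Big)^{1/2}\Big(\kappa_j\prod_{k\notin I}\xi_{i_k}\Big)^{1/2}\le CE^{|I|}V^{(1-|I|)/2}\sqrt{a_j(\xi)+1}.$$
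Here we used (1.1) to bound the first bracket by $a_j(\xi)+C$ and the second by $CV^{1-|I|}$. This proves (i). The argument uses only submultiplicativity, so it applies to commuting operators, provided that their bounds hold on the vectors to which they are applied.

The terms with $|I|=1$ sum to $a_j'(\xi)z$ plus a quantity of size at most $C$. If $E\le\sqrt V$, those with $|I|\ge2$ are at most $CE^2V^{-1/2}\sqrt{a_j(\xi)+1}$. This proves (ii).

Taking $q_k=0$ shows that (i) also holds with $a_j(\xi+z)$ in place of $\lambda_j(\xi+z)$. Hence $\sqrt{a_j+1}$ and $\sqrt{\xi_i+1}$ change by at most $CE^r$ when $\xi$ is replaced by $\xi+z$. So does $S_j$, and (iii) follows because $S_j\ge1$. ∎

**Proof of Lemma 2.2.** If $\Gamma_{ij}<0$, then species $i$ is a reactant of reaction $j$, and (1.1) gives $a_j(\xi)\le C\xi_i$. Therefore
$$\dot\xi_i\ge\sum_{j:\Gamma_{ij}>0}a_j(\xi)-C\xi_i.\tag{A.1}$$
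In particular, $\xi_i(t')\le C\xi_i(t)$, which gives the first two inequalities.

The integral of $a_j(\xi)$ over $[t',t]$ is at most $Ca_j(\xi(t))$. It is also at most $C\xi_i(t)$ whenever $\Gamma_{ij}\ne0$. For $\Gamma_{ij}<0$ this follows from $a_j\le C\xi_i$, and for $\Gamma_{ij}>0$ it follows by integrating (A.1). This gives the third inequality.

For (2.4), note that
$$\frac{a_j+1}{S_j^2}\le1+\sum_{i:\Gamma_{ij}\ne0}\frac{a_j+1}{\xi_i+1}.$$
The terms with $\Gamma_{ij}<0$ are at most $C$. By (A.1), those with $\Gamma_{ij}>0$ are at most $C+\frac d{dt}\log(\xi_i+1)$. Integrating gives the claim. ∎

**Proof of Lemma 2.3.** (i) We have $x'-x=\sum_{j\in B}c_j\Gamma_j$ with $|c_j|<\sigma_j(x)$. Subtracting $\sum_{j\in B}\lfloor c_j\rfloor\Gamma_j$ leaves a vector of bounded length in the lattice $\Gamma\mathbb Z^R$. There are finitely many such vectors, and we fix an integer representation of each in advance.

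(ii) By (2.3) and Lemma 2.1(iii), $\sigma_j(x)$ is within a factor $CE^r$ of $S_j(\xi)$. So $\sigma(x)$ takes at most $(2E)^C$ values. Fix one value $\sigma$, with basis $B$. Two of the states with this value differ by $\Gamma v$, where $|v_j|\le CE^{r+1}\sigma_j$.

Because $B$ was chosen greedily, each $\Gamma_j$ is a combination, with bounded coefficients, of basis vectors $\Gamma_k$ with $\sigma_k\ge\sigma_j$. The coordinates $c_k$ of the two states therefore differ by at most $CE^{r+1}\sigma_k$. Hence each $\lfloor c_k/\sigma_k\rfloor$ takes at most $CE^{r+1}$ values. ∎

**Proof of Lemma 2.4.** Translate so that $Q\subseteq[0,2^b)^R$, and write $n=n_0+2^kn'$ with $n_0\in[0,2^k)^R$. The constraint $An\le c$ is equivalent to
$$An'\le\big\lfloor2^{-k}(c-An_0)\big\rfloor.$$
The right-hand side is within $C$ of $2^{-k}c$, so it takes at most $C$ values as $n_0$ varies.

(i) For each of these values, store the polynomial $n'\mapsto\sum P(n_0+2^kn')$, where the sum runs over the $n_0$ that produce the value. The polynomials for $k+1$ are obtained from those for $k$ by at most $C$ substitutions $n'\mapsto e+2n'$ with $e\in\{0,1\}^R$. At $k=b$ only $n'=0$ remains, and we read off the sum. Taking $P=1$ and bisecting each coordinate in turn finds a point of $Q$.

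(ii) The tensor train ranks are the ranks of the matrices obtained by separating the low digits of the state from the high digits [18]. The value of the packet at a state $y$ has the form $\sum_nP(n)1\{A'n\le c'+A''y\}$, where $A'$ and $A''$ are fixed integer matrices. Write $y=y_0+2^ky'$ with $y_0\in[0,2^k)^d$, and split $n$ as above.

For each $y_0$, the resulting function of $y'$ is a linear combination of the functions
$$y'\mapsto\sum_{n'}(n')^\beta\,1\{A'n'\le c''+A''y'\},$$
where $|\beta|\le D$ and $c''$ is an integer vector within $C$ of $2^{-k}c'$. There are at most $C(D+1)^R$ such functions, and they do not depend on $y_0$. This bounds the rank at every cut between two levels of digits. A cut inside a level increases the rank by a factor of at most $2^d$. ∎
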